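\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nt}{\mathbb{N}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mper}{\mathcal{M}_{\mathrm{per}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bif}{\mathrm{Bif}}
\newcommand{\Rat}{\mathrm{Rat}}
\DeclareMathOperator{\supp}{supp}
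\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Generic neutral measures of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every holomorphic family of rational maps, a generic map of the bifurcation locus has an ergodic measure with zero Lyapunov exponent whose support is the whole Julia set. These measures are generic among the limits of repelling periodic measures, and they have Hausdorff dimension zero and packing dimension two. This answers in the negative a question of de Faria and Guarino. We also characterize the real quadratic polynomials that have a non-atomic ergodic measure with zero exponent, and show that no Borel characterization exists in any degree. The maps all of whose invariant measures have positive exponent form a hierarchy of length $\omega_1$, whose first level is the topological Collet--Eckmann condition.
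\end{abstract}

\maketitle

\section{Introduction}

Let $f:\Chat\to\Chat$ be a rational map of degree $d\geq2$, and let $\M(f)$ be the set of its invariant Borel probability measures on the Julia set $J(f)$. The \emph{Lyapunov exponent}
\[
\chi(\mu)=\int\log|Df|\,d\mu
\]
of a measure $\mu\in\M(f)$ is non-negative, by a theorem of Przytycki \cite{p93}. Ergodic measures with positive exponent are well understood. They are limits of periodic measures \cite[Chapter 11]{PU}, and by Ma\~n\'e's formula \cite{mane} their Hausdorff and packing dimensions both equal $h(\mu)/\chi(\mu)$. Much less is known about \emph{neutral} measures, that is, non-atomic ergodic measures in $\M(f)$ with $\chi(\mu)=0$.

De Faria and Guarino \cite{dFG} obtained neutral measures from critical circle maps and from infinitely renormalizable unimodal maps. Other examples live on boundaries of rotation domains, or on the minimal postcritical Cantor sets of Cortez and Rivera-Letelier \cite{CRL}. In view of this list, it is asked in \cite[Section 7]{dFG} whether the support of a neutral measure must have zero topological entropy, or be minimal, or at least contain no periodic orbit. It is also asked there which rational maps have a neutral measure.

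We will see that the list gives a misleading picture. Let $(f_\lambda)_{\lambda\in\Lambda}$ be a holomorphic family of rational maps of degree $d\ge2$ over a complex manifold. Its \emph{bifurcation locus} $\Bif$ is the closed set of parameters near which the number of attracting cycles is not constant. Denote by $\Mper(f)\subset\M(f)$ the weak$^*$ closure of the set of measures equidistributed on repelling cycles. This compact set contains every ergodic measure with positive exponent.

\begin{maintheorem}\label{main}
For every holomorphic family of rational maps there is a residual subset $\mathcal G$ of $\Bif$ with the following property. If $\lambda\in\mathcal G$, then a residual subset of $\Mper(f_\lambda)$ consists of neutral measures $\mu$ such that:
\begin{enumerate}
\item[(i)] $\supp(\mu)=J(f_\lambda)$;
\item[(ii)] $\mu$ is carried by a set of Hausdorff dimension zero;
\item[(iii)] for every $x\in J(f_\lambda)$,
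\[
\limsup_{r\to0}\frac{\log\mu\big(B(x,r)\big)}{\log r}\geq2\,,
\]
so that every Borel set of positive measure has packing dimension two.
\end{enumerate}
\end{maintheorem}

The support of such a measure has entropy $\log d$ and a dense set of periodic points. So the answer to all three parts of the first question is negative, already for a generic parameter in the boundary of the Mandelbrot set. Items (ii) and (iii) say that exact dimensionality fails at exponent zero by the largest amount that the sphere allows.

We also address the second question. Theorem \ref{criterion} in \S\ref{sec:real} answers it for real quadratic polynomials, in terms of the kneading sequence. Theorem \ref{nonborel} in \S\ref{sec:borel} shows that no answer, in any degree, can be given by a Borel condition.

\begin{remark}
The closest results to Theorem \ref{main} that we know of concern diffeomorphisms. Gorodetski, Ilyashenko, Kleptsyn and Nalsky \cite{GIKN} built non-hyperbolic ergodic measures as limits of periodic ones, and Bonatti, D\'{\i}az and Gorodetski \cite{BDG} obtained such measures with full support in certain $C^1$-generic homoclinic classes. In those works expanding periodic orbits are balanced against contracting ones. A Julia set contains no contracting orbit, and here the exponent is lowered by a critical point instead. Genericity in spaces of invariant measures goes back to Sigmund \cite{sigmund}, and Talebi \cite{talebi} has used Baire arguments in bifurcation loci to produce non-statistical rational maps. Interval maps with zero-exponent measures that are not exact dimensional were found by Ledrappier and Misiurewicz \cite{LM}.
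\end{remark}

\subsection{How the paper is organized}
In \S\ref{sec:small} we show that, for generic $\lambda\in\Bif$, cycles with arbitrarily small exponent are dense in $\Mper(f_\lambda)$. In \S\ref{sec:large} we use these cycles to approximate every element of $\Mper(f_\lambda)$ by measures of dimension close to two. Theorem \ref{main} is proved in \S\ref{sec:proof}. Real quadratic polynomials are treated in \S\ref{sec:real}. In \S\ref{sec:borel} we prove Theorem \ref{nonborel} and give two applications. Some open problems are listed in \S\ref{sec:final}.

\section{Cycles with small exponent}\label{sec:small}

Distances and derivatives are spherical. We metrize the weak$^*$ topology on the probability measures on $\Chat$ by
\[
d(\mu,\mu')=\sup\left|\int\varphi\,d\mu-\int\varphi\,d\mu'\right|,
\]
where $\varphi:\Chat\to[0,1]$ ranges over the $1$-Lipschitz functions. The function $\chi$ is upper semicontinuous, because $\log|Df|$ is. For a cycle $O$ we write $\mu_O$ for its invariant probability measure, and $\chi(O)=\chi(\mu_O)$.

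The first lemma says that a homoclinic orbit through a critical point divides the exponent by at least two. The computation is known. It appears in \cite[Section 4]{IRL}, and the resulting discontinuity of $\chi$ was observed for interval maps in \cite{BK}.

\begin{lemma}\label{homoclinic}
Let $O$ be a repelling cycle of $f$, and let $z\notin O$ be a point whose orbit lands on $O$. Then there are an integer $D\geq1$ and repelling cycles $O_n$, with periods tending to infinity, such that
\[
\mu_{O_n}\to\mu_O\,,\qquad\dist(z,O_n)\to0\,,\qquad\chi(O_n)\to\chi(O)/D\,.
\]
If $z$ is a critical point, then $D\geq2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{homoclinic}]
Let $q$ be the period of $O$ and $\kappa$ its multiplier. Take a linearizing chart $\{|w|<2\}$ around a point $p\in O$, so that $f^q(w)=\kappa w$ for $|w|<2/|\kappa|$. The backward orbit of $z$ is dense in $J(f)$, so it contains a point $a$ with $0<|a|<1$. Choose $m$ with $f^m(a)=p$. The orbit of $a$ visits $z$ before time $m$, and
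\[
f^m(w)=b\,(w-a)^D\big(1+O(w-a)\big),\qquad b\neq0,
\]
with $D\geq2$ if $z$ is critical.

Fix $\eta$ with $\eta^D=1/\kappa$ and put $w=a+\eta^nu$. The equation $\kappa^nf^m(w)=w$ converges, locally uniformly in $u$, to $bu^D=a$. By Hurwitz's theorem it has solutions $w_n=a+\eta^nu_n$ with $u_n$ converging to a non-zero limit. For large $n$ the points $\kappa^if^m(w_n)=\kappa^{i-n}w_n$, $0\leq i\leq n$, lie in the unit disk of the chart. Hence $w_n$ is fixed by $f^{m+nq}$, and its multiplier has modulus comparable to
\[
|\kappa|^n|\eta|^{n(D-1)}=|\kappa|^{n/D}.
\]
The cycle $O_n$ of $w_n$ is therefore repelling, and $\chi(O_n)\to\chi(O)/D$. Given a neighbourhood of $O$, all but a bounded number of the first $m+nq$ iterates of $w_n$ lie in it, so $\mu_{O_n}\to\mu_O$. Since $w_n\to a$, the cycles accumulate at $z$. As $z\notin O$, their periods tend to infinity.
\end{proof}

We recall that, when the critical points $c_i(\lambda)$ are holomorphic functions of the parameter, $\lambda_0\notin\Bif$ if and only if all the sequences $\lambda\mapsto f_\lambda^n(c_i(\lambda))$ are normal near $\lambda_0$ \cite[Theorem 4.2]{mcmbook}. The following consequence is standard.

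\begin{lemma}\label{landing}
Let $U\subset\Lambda$ be a coordinate ball that meets $\Bif$, and let $O(\lambda)$ be a repelling cycle of period at least three that moves holomorphically over $U$. Then for some $\lambda\in U\cap\Bif$ a critical point of $f_\lambda$ lands on $O(\lambda)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{landing}]
Two parameters in $U$ have different numbers of attracting cycles. The complex line through them meets $U$ in a disk, and the restricted family has a bifurcation parameter $t=0$. After shrinking the disk and substituting a power of $t$ for $t$, the critical points are holomorphic in $t$. The orbit of one of them, say $c(t)$, is not normal. By Montel's theorem there are $t_1$, $n$ and a point $p(t)\in O(t)$ such that $f_t^n(c(t))=p(t)$ at $t=t_1$. This is not an identity in $t$, for otherwise the orbit would be normal.

Let $q$ be the period and $\kappa(t)$ the multiplier. In a linearizing coordinate at $p(t)$ that depends holomorphically on $t$ we have $f_t^n(c(t))=b(t-t_1)^l+\cdots$, with $b\neq0$ and $l\geq1$. Therefore
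\[
f_t^{n+kq}(c(t))=\kappa(t_1)^k\,b\,(t-t_1)^l+\cdots .
\]
These germs vanish at $t_1$ and their $l$-th derivatives are unbounded, so the sequence is not normal near $t_1$. Thus the parameter corresponding to $t_1$ belongs to $\Bif$.
\end{proof}

\begin{definition}
We say that $f$ has \emph{dense slow cycles} if, for every $\varepsilon>0$, the measures $\mu_O$ with $O$ repelling and $\chi(O)<\varepsilon$ are dense in $\Mper(f)$.
\end{definition}

\begin{prop}\label{slow}
For $\lambda$ in a residual subset of $\Bif$, the map $f_\lambda$ has dense slow cycles.
\end{prop}

\begin{proof}[Proof of Proposition \ref{slow}]
Let $\mathcal V$ be an open set of probability measures on $\Chat$ and let $0<\varepsilon\leq\infty$. Denote by $A(\mathcal V,\varepsilon)$ the set of $\lambda\in\Bif$ for which $f_\lambda$ has a repelling cycle $O$ with
\begin{equation}\label{witness}
\mu_O\in\mathcal V\qquad\text{and}\qquad\chi(O)<\varepsilon\,.
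\end{equation}
This set is open in $\Bif$. We claim that $A(\mathcal V,\varepsilon/2)$ is dense in $A(\mathcal V,\varepsilon)$ for finite $\varepsilon$.

Let $\lambda_0\in A(\mathcal V,\varepsilon)$. By Lemma \ref{homoclinic} we may suppose that the cycle in \eqref{witness} has period at least three. Its continuation satisfies \eqref{witness} on every small ball $U$ around $\lambda_0$. Lemma \ref{landing} gives $\lambda\in U\cap\Bif$ at which a critical point lands on it. Lemma \ref{homoclinic}, now with $D\geq2$, shows that $\lambda\in A(\mathcal V,\varepsilon/2)$. This proves the claim.

Iterating, we see that $A(\mathcal V,1/m)$ is dense in $A(\mathcal V,\infty)$ for every $m\ge1$. So $A(\mathcal V,\infty)\setminus A(\mathcal V,1/m)$ is nowhere dense in $\Bif$. Remove these sets from $\Bif$, for all $m$ and all $\mathcal V$ in a countable basis. Every remaining parameter has dense slow cycles.
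\end{proof}

\section{Measures of large dimension}\label{sec:large}

A compact set $X\subset J(f)$ is \emph{hyperbolic} if $f(X)\subset X$ and $|Df^n|>1$ on $X$ for some $n$. Generic Julia sets in a bifurcation locus have dimension two. We need this result in the stronger form in which it is proved, by Shishikura \cite{shishikura} for the quadratic family and by McMullen \cite{mcmuniv} in general.

\begin{theorem}[Shishikura, McMullen]\label{hypdim}
For $\lambda$ in a residual subset of $\Bif$, the map $f_\lambda$ has hyperbolic sets of Hausdorff dimension arbitrarily close to two.
\end{theorem}

Call a measure $\mu$ \emph{$s$-regular} if there is $C$ such that $\mu(B(x,r))\leq Cr^s$ for all $x$ and $r$. To produce such measures near a given one, we consider orbits that alternate between a hyperbolic set and a slow cycle. They spend nearly all their time near the cycle, but gain nearly all their expansion near the hyperbolic set. The cycle then determines the position of the measure in $\Mper(f)$, and the hyperbolic set determines its dimension. Joining hyperbolic sets by inverse branches is a familiar device; see for instance \cite{GPR}.

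\begin{prop}\label{thick}
Suppose that $f$ has dense slow cycles, and a hyperbolic set $X$ with $\dim_HX>s>0$. Then the $s$-regular measures are dense in $\Mper(f)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{thick}]
For $x\in X$ and $0<\delta<1/2$, let $N(x)$ be the least $n$ such that $|Df^n(x)|\geq1/\delta$. Put $\ell=\log(1/\delta)$. By expansion and bounded distortion there are $r_0,C_0>0$, depending only on $f$ and $X$, with the following properties. First, $N(x)\leq C_0\ell$. Second, the branch $g_x$ of $f^{-N(x)}$ that sends $f^{N(x)}(x)$ to $x$ is defined on $B(f^{N(x)}(x),r_0)$, and satisfies there
\begin{equation}\label{gx}
\delta/C_0\leq|Dg_x|\leq C_0\,\delta\,.
\end{equation}
Fix $\mu_*\in\Mper(f)$, $\eta>0$ and $s_1\in(s,\dim_HX)$, and let $M=C_0/\eta$. We will find an $s$-regular measure in $\Mper(f)$ within $3\eta$ of $\mu_*$.

\smallskip\noindent\emph{Step 1: the cycle.}
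Choose a repelling cycle $O$ with
\begin{equation}\label{choice}
d(\mu_O,\mu_*)<\eta\qquad\text{and}\qquad\frac{s_1}{1+M\chi(O)}>s\,.
\end{equation}
By Lemma \ref{homoclinic} there are infinitely many such cycles, so we may assume that no critical orbit lands on $O$. Let $q$ be its period and let $p\in O$. Take a small linearizing disk $U$ around $p$, and let $\phi:U\to U$ be the branch of $f^{-q}$ that fixes $p$.

\smallskip\noindent\emph{Step 2: the connecting branches.}
Choose $a$ with $f^a(U)\supset J(f)$. Each point of $X$ that is not a critical value of $f^a$ is the centre of a disk $\Delta$ such that some branch $A$ of $f^{-a}$ maps the concentric disk $3\Delta$ into $U$. Countably many of the disks $\frac12\Delta$ cover all but finitely many points of $X$. So we can fix $\Delta$ and $A$ in such a way that $X'=X\cap\frac12\Delta$ has Hausdorff dimension greater than $s_1$.

Next, cover $X$ by finitely many disks $V$ of radius $r_0/2$ centred on $X$. The backward orbit of $p$ is dense in $J(f)$ and contains no critical point. Hence for each $V$ there is an inverse branch $B_V$ of an iterate of $f$ that maps a neighbourhood of $p$ into $V$.

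None of these choices depends on $\delta$. From now on $\delta$ is small, and $C$ denotes constants that do not depend on it.

\smallskip\noindent\emph{Step 3: a Cantor repeller.}
The set $X'$ contains at least $\delta^{-s_1}$ points that are $\delta$-separated. At least $\delta^{-s_1}/(C\ell)$ of them have the same value $N$ of $N(x)$ and are sent by $f^N$ into the same disk $V$. For these points $g_x$ is defined on $V$, and by \eqref{gx} the set $g_x(V)$ contains a bounded number of them. We obtain distinct branches $g_1,\dots,g_K$ of $f^{-N}$ on $V$, with images in $\Delta$, where
\begin{equation}\label{count}
K\geq\delta^{-s_1}/(C\ell)\,.
\end{equation}
Let $k=\lceil M\ell/q\rceil$. For small $\delta$ the set $\phi^k(U)$ lies well inside the domain of $B_V$, and we can define
\[
G_i=g_i\circ B_V\circ\phi^k\circ A:2\Delta\to\Delta\,,\qquad1\leq i\leq K.
\]
These are distinct branches of $f^{-L}$, where $L=N+kq+O(1)$, so their images are pairwise disjoint. On $2\Delta$ we have $\theta\leq|DG_i|\leq C\delta$, with
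\[
\theta=C^{-1}\delta^{1+M\chi(O)}.
\]
The limit set $Y$ of the $G_i$ is thus a Cantor set on which $f^L$ is expanding and conjugate to the full shift on $K$ symbols. Let $\beta$ be the uniform Bernoulli measure on $Y$, and put
\[
\mu=\frac1L\sum_{j=0}^{L-1}f^j_*\beta\,.
\]
Periodic measures are dense among the invariant measures of the shift, and all cycles in $Y$ are repelling. Therefore $\mu\in\Mper(f)$.

\smallskip\noindent\emph{Step 4: $\mu$ is $s$-regular.}
By \eqref{choice} and \eqref{count} we have $1/K\leq\theta^s$ for small $\delta$. There is $\rho>0$ such that any two points of $Y$ at distance less than $\rho$ are joined by a geodesic inside one of the sets $G_i(2\Delta)$. Such points have the same first symbol, and $f^L$ multiplies their distance by at most $1/\theta$. So a set of diameter less than $\rho\theta^{n}$ meets at most one cylinder of length $n$, and its $\beta$-measure is at most $K^{-n}\leq\theta^{sn}$. Hence $\beta$ is $s$-regular. For $j<L$ the map $f^j$ has no critical point on $Y$, so $Y$ is a finite union of sets on which $f^j$ is bi-Lipschitz. It follows that $\mu$ is $s$-regular too.

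\smallskip\noindent\emph{Step 5: $\mu$ is close to $\mu_*$.}
Among the first $L$ iterates of a point of $Y$, there are $kq$ consecutive ones that correspond to $\phi^k$. They follow the orbit of $p$, at distances whose sum is bounded by a geometric series. Consequently
\[
d(\mu,\mu_O)\leq\frac{N+C}{L}\leq\frac{C_0\ell+C}{M\ell}<2\eta
\]
for small $\delta$, and $d(\mu,\mu_*)<3\eta$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal G$ be the intersection of the residual sets given by Proposition \ref{slow} and Theorem \ref{hypdim}, and let $f=f_\lambda$ with $\lambda\in\mathcal G$. The ergodic measures are the extreme points of $\M(f)$, so they form a $G_\delta$ set. This set contains every repelling $\mu_O$, and is therefore residual in $\Mper(f)$. We claim that each of the following conditions defines an open and dense subset of $\Mper(f)$. Here $m\geq1$, and $B$ is an open disk that meets $J(f)$.
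\begin{enumerate}
\item[(a)] $\chi(\mu)<1/m$.
\item[(b)] $\mu(B)>0$.
\item[(c)] For some $r<1/m$, a union of at most $r^{-1/m}$ open disks of radius $r$ has measure greater than $1-2^{-m}$.
\item[(d)] For some $r<1/m$ we have $\max_x\mu\big(\overline{B}(x,r)\big)<r^{2-1/m}$.
\end{enumerate}

The conditions are open because the measure of an open set is lower semicontinuous in $\mu$, while $\chi$ and the maximum in (d) are upper semicontinuous. Condition (a) is dense because $f$ has dense slow cycles. For (b), let $O$ be a repelling cycle, and apply Lemma \ref{homoclinic} to a point $z\in B\setminus O$ of its backward orbit. Condition (c) holds for every periodic measure. Condition (d) holds for every $s$-regular measure with $s>2-1/m$, and these are dense by Proposition \ref{thick}.

A residual set of measures is thus ergodic and satisfies (a)--(d) for all $m$ and for all $B$ in a countable basis. Let $\mu$ be one of them. By (a) we have $\chi(\mu)=0$, and (b) gives item (i). An ergodic measure with an atom has finite support, so $\mu$ is neutral.

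Let $F_m$ be the union of disks in (c). By the Borel--Cantelli lemma $\mu$ is carried by $\bigcup_k\bigcap_{m\geq k}F_m$. Each of these intersections has Hausdorff dimension zero, which proves (ii). Finally, (d) gives the inequality in (iii). The assertion about packing dimension follows from it by the usual mass distribution principle.
\end{proof}

\section{Real quadratic polynomials}\label{sec:real}

We now turn to the question of which maps have a neutral measure. For $\mu\in\M(f)$, let $\widehat\mu$ be its natural extension, a shift-invariant measure on the space of two-sided orbits $\widehat x=(x_n)_{n\in\Z}$. The \emph{pull-backs} of a disk $\Delta\ni x_0$ along $\widehat x$ are the components $\Delta_j$ of $f^{-j}(\Delta)$ that contain $x_{-j}$. Let $R_r$ be the set of orbits in $J(f)$ such that $f^j:\Delta_j\to\Delta=B(x_0,r)$ is univalent for all $j\ge0$, and put $R=\bigcup_{r>0}R_r$. The following lemma is well known; compare \cite[Lemma 8.3]{PRL}.

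\begin{lemma}\label{regular}
An ergodic measure $\mu\in\M(f)$ has $\chi(\mu)>0$ if and only if $\widehat\mu(R)>0$. In particular, every neutral measure is supported on the closure of the critical orbits.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{regular}]
If $\chi(\mu)>0$, then $\widehat\mu(R)=1$ by Pesin's theory \cite[Section 11.2]{PU}. Conversely, suppose that $\widehat\mu(R_r)>0$. Fix two distinct cycles of period at least three. Decreasing $r$, we may assume that every disk of radius $2r$ misses one of them and does not contain $J(f)$.

We claim that there is $N$ such that $|Df^n(x_{-n})|\geq2$ for all $n\geq N$ and $\widehat x\in R_r$. If not, take a sequence of counterexamples with $n\to\infty$ whose points $x_0$ converge. The corresponding inverse branches omit a cycle, so a subsequence converges to a non-constant map. Then arbitrarily high iterates of $f$ send a fixed neighbourhood of a point of $J(f)$ into a disk of radius $2r$. This is impossible, since those images eventually cover $J(f)$.

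Cutting a typical orbit at every $N$-th visit to $R_r$, we get $\chi(\mu)\geq\widehat\mu(R_r)(\log2)/N$ from Birkhoff's theorem.
\end{proof}

\subsection{Kneading sequences}
Let $Q_c(z)=z^2+c$ with $-2\leq c<0$. Write $c_n=Q_c^n(0)$, and let $I$ be the interval of real points with bounded orbit. We give the symbol $1$ to negative points and the symbol $0$ to positive points. If $0$ is not periodic, the \emph{kneading sequence} $\nu=\nu_1\nu_2\dots$ lists the symbols of $c_1,c_2,\dots$. Sequences are ordered at their first difference: the one with the symbol $1$ there is larger if the common prefix contains an even number of $1$'s, and smaller otherwise.

Let $\A$ be the set of $c\in[-2,0)$ for which neither $0$ nor $\nu$ is periodic. We use the following classical facts \cite{CE,dMvS}.

\begin{enumerate}
\item[{\sl Fact 1.}] If $c\in\R\setminus\A$, the critical orbit converges to a cycle or to infinity.
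\item[{\sl Fact 2.}] If $c\in\A$, all finite cycles are repelling and $I\subset J(Q_c)$. The set $[v]$ of points of $I$ whose itinerary begins with a word $v$ is an interval, and its length tends to zero uniformly as the length $|v|$ tends to infinity.
\item[{\sl Fact 3.}] A sequence that is strictly larger than all its shifts is the kneading sequence of exactly one $c\in\A$, and $c$ depends continuously on it.
\end{enumerate}
Uniqueness in Fact 3 is the rigidity theorem of Graczyk--\'Swi\c{a}tek \cite{GS} and Lyubich \cite{lyubich}. Continuity follows from it and from the monotonicity of $\nu$ in $c$.

We write $\nu|n=\nu_1\dots\nu_n$. A \emph{copy of length $n$} in a finite or infinite word is an occurrence of $\nu|n$ in it.

\begin{definition}
The sequence $\nu$ is \emph{self-tiling} if there are integers $1\leq n_1<n_2<\cdots$ such that, whenever $k<K$, at least half of the positions of $\nu|n_K$ are covered by copies with lengths in $[n_k,n_{k+1})$.
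\end{definition}

\begin{maintheorem}\label{criterion}
Let $c\in\R$. The polynomial $Q_c$ has a neutral measure if and only if $c\in\A$ and its kneading sequence is self-tiling.
\end{maintheorem}

For $c\in\A$ the point $0$ is not periodic, so no invariant measure charges $0$ or its preimages. Almost every two-sided orbit in $I$ therefore has an itinerary. Let $E[a,b)$ be the set of orbits in whose itinerary time $0$ is covered by a copy with length in $[a,b)$, and let $E=\bigcap_aE[a,\infty)$. The next lemma is a form of the theorem of Bruin and Keller \cite{BK} that a measure lifts to the Hofbauer tower exactly when its exponent is positive.

\begin{lemma}\label{cover}
Let $c\in\A$ and let $\mu$ be an ergodic measure on $I$. If $\chi(\mu)>0$ then $\widehat\mu(E)=0$, and if $\chi(\mu)=0$ then $\widehat\mu(E)=1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cover}]
Suppose that $\chi(\mu)>0$. Choose $r$ with $\widehat\mu(R_r)>0$, and then $L$ such that $[v]$ has diameter less than $r$ when $|v|=L$. Call $m$ a \emph{good time} for $\widehat x$ if $(x_{m+n})_n\in R_r$.

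No copy covers $[m,m+L)$ when $m$ is good. Indeed, suppose that such a copy starts at time $t\leq m$, and let $S$ be the interval with endpoints $x_t$ and $c$. Then $Q_c^{m-t}(S)$ is contained in a set $[v]\ni x_m$ with $|v|=L$, hence in $B(x_m,r)$. The pull-back of this disk at time $t$ then contains $c$. The next pull-back contains $0$, which is absurd.

Almost every orbit has good times $m_-\leq-L$ and $m_+\geq0$. Every copy that covers time $0$ then lies between $m_-$ and $m_++L$. Hence $\widehat\mu(E)=0$.

Now suppose that $\chi(\mu)=0$. By Fact 2, $\mu$ has no atoms. Let $\widehat x\notin E$ be an orbit disjoint from the critical orbit, and let $J$ exceed the lengths of all copies that cover time $0$. Take a disk $\Delta$ centred at $x_1$ that misses $c_1,\dots,c_J$ and $\infty$, and let $\Delta_j\ni x_{1-j}$ be its pull-backs.

Assume that $Q_c^j:\Delta_j\to\Delta$ is univalent. By symmetry $\Delta_j\cap\R$ is an interval, and it contains no critical point of $Q_c^j$. If $c\in\Delta_j$, then $c_{j+1}\in\Delta$ and so $j\geq J$. But then $c$ and $x_{1-j}$ share their first $j$ symbols, and a copy of length $j$ covers time $0$. Thus $c\notin\Delta_j$, and $Q_c^{j+1}$ is univalent on $\Delta_{j+1}$. By induction the shift of $\widehat x$ belongs to $R$. Since $\widehat\mu(R)=0$ by Lemma \ref{regular}, we conclude that $\widehat\mu(E)=1$.
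\end{proof}

Say that an invariant measure $\mu$ on $I$ is \emph{read along} an infinite set $S\subset\nt$ if, for every word $v$, the frequency of $v$ in $\nu|n$ tends to $\mu[v]$ as $n\to\infty$ in $S$. For finite $b$ the set $E[a,b)$ depends on finitely many symbols. So in this case
\begin{equation}\label{proportion}
\frac1n\,\#\big\{\text{positions of $\nu|n$ covered by copies with lengths in $[a,b)$}\big\}\to\widehat\mu\big(E[a,b)\big)
\end{equation}
along $S$.

\begin{lemma}\label{read}
If $c\in\A$, every neutral measure of $Q_c$ is supported on $I$ and is read along some infinite set.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{read}]
The support lies in $I$ by Lemma \ref{regular}. Apply Birkhoff's theorem in both directions of time. For almost every orbit and every $v$, the frequency of $v$ in a window of times containing $0$ tends to $\mu[v]$ as the length of the window tends to infinity. By Lemma \ref{cover}, arbitrarily long windows of this kind are copies.
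\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\mu$ be neutral. By Lemma \ref{regular} the closure of the critical orbit is uncountable, so $c\in\A$ by Fact 1. Let $S$ be given by Lemma \ref{read}. Put $n_1=1$. Suppose that $n_1<\dots<n_k$ have been chosen, with $\widehat\mu(E[n_i,n_{i+1}))>1/2$ for $i<k$. By Lemma \ref{cover}, the same inequality holds for $i=k$ if $n_{k+1}\in S$ is large. By \eqref{proportion} we may also require that, for each $i<k$, half of $\nu|n_{k+1}$ is covered by copies with lengths in $[n_i,n_{i+1})$. For $i=k$ the single copy $\nu|(n_{k+1}-1)$ does this. So $\nu$ is self-tiling.

Conversely, let $c\in\A$ and let $(n_k)$ be as in the definition. Let $\mu$ be a limit point of the measures $\frac1{n_K}\sum_{j=1}^{n_K}\delta_{c_j}$. It is invariant, so it gives no mass to the boundary in $I$ of any set $[v]$. Hence it is read along a subsequence of $(n_K)$. By \eqref{proportion} we have $\widehat\mu(E[n_k,n_{k+1}))\geq1/2$ for all $k$, and so $\widehat\mu(E)\geq1/2$. Some ergodic component of $\mu$ gives positive measure to $E$, and by Lemma \ref{cover} its exponent is zero. It has no atoms, by Fact 2.
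\end{proof}

\section{The set of maps with a neutral measure}\label{sec:borel}

The criterion of Theorem \ref{criterion} quantifies over infinite sequences $(n_k)$. We now show that this cannot be avoided. A subset of a Polish space is \emph{analytic} if it is the projection of a Borel set. It is \emph{complete analytic} if, in addition, every analytic subset of $\nt^\nt$ is its preimage under some continuous map. A complete analytic set is not Borel; see \cite{kechris}.

\begin{maintheorem}\label{nonborel}
The maps that have a neutral measure form a complete analytic subset of each of the following spaces:
\begin{enumerate}
\item[(i)] the real quadratic family;
\item[(ii)] any open set that meets $\Bif$, in a holomorphic family in which at least $2d-3$ critical points, counted with multiplicity, are always attracted to attracting cycles;
\item[(iii)] the space $\Rat_d$ of all rational maps of degree $d$, for each $d\geq2$.
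\end{enumerate}
\end{maintheorem}

We encode trees in words, as in the anti-classification theorem of Foreman, Rudolph and Weiss \cite{FRW}. Prescribing the statistics of the critical orbit through the kneading sequence is an idea of Hofbauer and Keller \cite{HK}.

\subsection{Trees and kneading sequences}
Let $\Pi$ be the compact space of all maps $\pi:\{1,2,\dots\}\to\{0,1,\dots\}$ with $\pi(j)<j$. We view $\pi$ as a tree with root $0$, in which $\pi(j)$ is the parent of $j$. Let $\Pi_\infty$ consist of those $\pi$ that have an \emph{infinite branch}, that is, a sequence $1\leq j_1<j_2<\cdots$ with $\pi(j_{k+1})=j_k$.

The set $\Pi_\infty$ is complete analytic. Indeed, this holds for the set of trees $T\subset\nt^{<\nt}$ that have an infinite branch \cite[Theorem 27.1]{kechris}. Enumerate $\nt^{<\nt}$ as $s_0,s_1,\dots$, with parents before children. Let $\pi_T(j)$ be the index of the parent of $s_j$ if $s_j\in T$, and $0$ otherwise. Then $T\mapsto\pi_T$ is continuous, and $T$ has an infinite branch if and only if $\pi_T$ has one.

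Given $\pi\in\Pi$, define words $U_j$, of length $L_j$, and $W_j=U_j0$ by
\[
U_0=1001,\qquad U_j=U_{j-1}\,1\,W_{\pi(j)}^{N_j}\,1,\qquad\text{where } N_j=2^{j+2}(L_{j-1}+3).
\]
Let $\nu$ be the sequence that begins with every $U_j$. Note that it begins with every $U_j1$, and that $L_j\geq N_j$ for $j\geq1$.

\begin{lemma}\label{admissible}
The sequence $\nu$ is strictly larger than all its shifts. It is therefore the kneading sequence of a parameter $c(\pi)\in\A$, which depends continuously on $\pi$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{admissible}]
Each $U_j$ begins and ends with $1$, and contains an even number of $1$'s. The concatenation that defines $U_j$ creates no new occurrence of $00$. By induction, every occurrence of $100$ in $U_j$ other than the initial one is the beginning of an occurrence of some $W_i$. So each proper shift of $\nu$ begins with $0$, $11$, $101$ or some $U_i0$. In the first three cases it is smaller than $\nu=100\dots$, and in the last case it is smaller than $\nu=U_i1\dots$. Now apply Fact 3.
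\end{proof}

\begin{prop}\label{tree}
The polynomial $Q_{c(\pi)}$ has a neutral measure if and only if $\pi\in\Pi_\infty$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{tree}]
Let $(j_k)$ be an infinite branch. The displayed occurrences of $U_{j_k}$ in $U_{j_{k+1}}$ are disjoint. The proportion of positions that they leave uncovered is at most
\[
2^{-j_{k+1}-2}+1/L_{j_k}\leq2^{-j_{k+1}-2}+2^{-j_k-2}.
\]
The sum of these bounds over $k$ is at most $1/2$. So for all $k<K$ at least half of $U_{j_K}$ is covered by occurrences of $U_{j_k}$. Thus $\nu$ is self-tiling with $n_k=L_{j_k}$, and Theorem \ref{criterion} applies.

Now suppose that $\pi\notin\Pi_\infty$. Let $p_j(v)$ be the frequency of the word $v$ in the periodic sequence $W_j^\infty$. All but $L_{j-1}+3$ symbols of $W_j$ lie in a power of $W_{\pi(j)}$, so
\begin{equation}\label{freq}
|p_j(v)-p_{\pi(j)}(v)|\leq\frac{L_{j-1}+3+|v|}{L_j+1}\leq(1+|v|)\,2^{-j}.
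\end{equation}

We claim that the set $\{p_j:j\geq0\}$ is compact under pointwise convergence. Let $Z$ be an infinite set of vertices. As there is no infinite branch, some vertex $i$ has infinitely many descendants in $Z$, while each of its children has only finitely many. So there are $j_m\in Z$ that equal or descend from children $i_m$ of $i$, with $i_m\to\infty$. Summing \eqref{freq} along the path from $j_m$ to $i$ gives
\[
|p_{j_m}(v)-p_i(v)|\leq(1+|v|)\,2^{1-i_m}\to0\,,
\]
which proves the claim.

Every prefix of $U_j$ becomes a power of $W_{\pi(j)}$ after at most $2L_{j-1}+2$ symbols are deleted from its ends. If $L_j<n\leq L_{j+1}$, then $\nu|n=U_j\,1\,W_{\pi(j+1)}^k\,V$, where $k\geq0$ and $V$ is a prefix of $U_j$. Since $L_{j-1}/L_j\to0$, the word $\nu|n$ consists of three powers of words $W_i$ together with $o(n)$ other symbols. By the claim, every limit of the frequencies of words in $\nu|n$ is a convex combination of at most three of the $p_i$.

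If $\mu$ were neutral, then by Lemma \ref{read} the itinerary of $\mu$-almost every point would belong to a finite set. By Fact 2, $\mu$ would have an atom, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonborel}]
Consider pairs $(f,\mu)$, where $f\in\Rat_d$ and $\mu$ is a probability measure on $\Chat$. Invariance, absence of atoms and the equation $\chi(\mu)=0$ are Borel conditions. So is ergodicity, which says that the Birkhoff averages of countably many continuous functions converge in $L^2(\mu)$ to their integrals. So is the condition $\mu(J(f))=1$, because $(f,z)\mapsto\dist(z,J(f))$ is upper semicontinuous. Hence the maps with a neutral measure form an analytic set. Item (i) now follows from Proposition \ref{tree}.

For (ii), let $U$ be the open set. By McMullen's universality theorem \cite{mcmuniv} there are integers $D\geq2$ and $m\geq1$, and a continuous map $c\mapsto\lambda(c)\in U$ on the connectedness locus of the family $z^D+c$, such that $f_{\lambda(c)}^m$ has a polynomial-like restriction hybrid conjugate to $z^D+c$. When $0$ is strictly preperiodic for $z^D+c$, the corresponding orbit of $f_{\lambda(c)}$ lies in the Julia set. By our hypothesis it meets the critical set at most once, at a simple critical point. So $D=2$.

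Let $c=c(\pi)$ and $f=f_{\lambda(c)}$, and let $K\subset J(f)$ be the small Julia set. The only critical point of $f$ that is not attracted to an attracting cycle lies in the forward invariant compact set $\bigcup_{i<m}f^i(K)$. By Lemma \ref{regular}, this set carries every neutral measure of $f$. Passing to ergodic components in one direction, and averaging in the other, we see that $f$ has a neutral measure if and only if $f^m$ has one on $K$. Pull-backs of small disks along orbits in $K$ stay in the domain of the conjugacy, which therefore preserves the set $R$. By Lemma \ref{regular} again, $f$ has a neutral measure if and only if $Q_c$ has one. So $\pi\mapsto\lambda(c(\pi))$ is the required reduction.

For (iii) with $d=2$ we use (i). For $d\geq3$ we apply (ii) to the family $z^2+c+\varepsilon z^d$, where $|c|<4$ and $\varepsilon>0$ is small and fixed. Its finite non-zero critical points have modulus $\rho=(2/d\varepsilon)^{1/(d-2)}$. Their images have modulus at least $\rho^2/3-4>d\rho$, and all points with $|z|\geq d\rho$ escape. There are two attracting cycles for $c=0$ and only one for $c=3$, so $\Bif$ is not empty.
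\end{proof}

\subsection{Two applications}
A rational map satisfies the \emph{topological Collet--Eckmann} condition if and only if $\chi$ is bounded away from zero on $\M(f)$ \cite{PRS}. Bruin and Luzzatto \cite{BL} found unimodal maps for which $\chi$ is positive with infimum zero. We can measure how far apart these two properties are. Define compact sets by $K_0=\M(f)$ and
\[
K_{\alpha+1}=\bigcap_{m\geq1}\overline{K_\alpha\cap\{\chi<1/m\}}\,,
\]
taking intersections at limit ordinals. This decreasing family is constant from some countable ordinal on. Measures with zero exponent are never removed. Conversely, if the final set is not empty, then each set $\{\chi<1/m\}$ is open and dense in it, and by Baire's theorem it contains a measure with zero exponent.

So $\chi>0$ on $\M(f)$ if and only if $K_\alpha=\emptyset$ for some countable $\alpha$. We call the least such $\alpha$ the \emph{depth} of $f$. Depth one is exactly the topological Collet--Eckmann condition.

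\begin{coro}\label{depth}
For every countable ordinal $\alpha$ there is a real quadratic polynomial $f$ such that $\chi>0$ on $\M(f)$ and the depth of $f$ is greater than $\alpha$.
\end{coro}

\begin{proof}[Proof of Corollary \ref{depth}]
Regard $K_\alpha(Q_{c(\pi)})$ as a compact set of probability measures on the disk $\Omega=\{|z|\leq2\}$. We show by induction that it is a Borel function of $\pi$. For $\alpha=0$ it is the set of all invariant measures on $\Omega$, which has a closed graph. For these measures $\chi(\mu)=\int\log|2z|\,d\mu$, so $\{\chi<1/m\}$ is cut out by an open set $G_m$ that does not depend on $\pi$. The map $K\mapsto\overline{K\cap G_m}$ is lower semicontinuous, hence Borel. Decreasing countable intersections are pointwise limits, and this completes the induction.

By Proposition \ref{tree} and Fact 2, we have $\chi>0$ on $\M(Q_{c(\pi)})$ exactly when $\pi\notin\Pi_\infty$. If all these maps had depth at most $\alpha$, then $\Pi\setminus\Pi_\infty=\{\pi:K_\alpha(Q_{c(\pi)})=\emptyset\}$ would be Borel.
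\end{proof}

A continuous potential $\varphi$ is \emph{hyperbolic} if its pressure $P(f,\varphi)$ is greater than $\max_{\mu\in\M(f)}\int\varphi\,d\mu$. Its equilibrium states then have positive entropy, and hence positive exponent. Inoquio-Renteria and Rivera-Letelier \cite[Corollary 1.1]{IRL} proved that if $\chi>0$ on $\M(f)$, then every H\"older potential is hyperbolic. The converse fails.

\begin{coro}\label{holder}
There is a real quadratic polynomial that has a neutral measure and for which every H\"older potential is hyperbolic.
\end{coro}

\begin{proof}[Proof of Corollary \ref{holder}]
The set of pairs $(\pi,\varphi)\in\Pi\times C(\Omega)$ such that $\varphi$ is hyperbolic for $Q_{c(\pi)}$ is open. Indeed, the maximum of $\int\varphi\,d\mu$ is upper semicontinuous in $(\pi,\varphi)$. If the pressure exceeds it, then so does $h(\mu)+\int\varphi\,d\mu$ for some ergodic $\mu$ with positive entropy. By \cite[Section 11.6]{PU} the same holds for the pressure on some expanding repeller, and such a repeller persists under perturbation.

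H\"older potentials on the Julia set extend to $\Omega$, and the H\"older functions on $\Omega$ form a countable union of compact subsets of $C(\Omega)$. Therefore the set of $\pi$ that admit a non-hyperbolic H\"older potential is an $F_\sigma$ set. By \cite{IRL} it is contained in $\Pi_\infty$. The inclusion is strict because $\Pi_\infty$ is not Borel.
\end{proof}

\section{Further questions}\label{sec:final}

Our methods say nothing about the smooth rigidity problem also raised in \cite{dFG}. Moreover, we have a combinatorial criterion for the existence of neutral measures only in the real quadratic case.

\begin{question}
Is there a version of Theorem \ref{criterion} for arbitrary rational maps, stated in terms of the critical orbits alone?
\end{question}

Theorem \ref{main} shows that the support and the packing dimension of a neutral measure can be as large as possible. We do not know whether the same is true of its Hausdorff dimension.

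\begin{question}
Is there, for each $d\geq2$, a number $s_d<2$ such that every neutral measure of a rational map of degree $d$ has Hausdorff dimension at most $s_d$?
\end{question}

\begin{question}
Is the depth of a rational map invariant under topological conjugacy?
\end{question}

\begin{thebibliography}{99}
\bibitem{BDG} Bonatti, C., D\'{\i}az, L. J., Gorodetski, A., Non-hyperbolic ergodic measures with large support, {\em Nonlinearity}, {\bf 23}, 687--705, (2010).
\bibitem{BK} Bruin, H., Keller, G., Equilibrium states for S-unimodal maps, {\em Ergod. Th. \& Dynam. Sys.}, {\bf 18}, 765--789, (1998).
\bibitem{BL} Bruin, H., Luzzatto, S., Topological invariance of the sign of the Lyapunov exponents in one-dimensional maps, {\em Proc. Amer. Math. Soc.}, {\bf 134}, 265--272, (2006).
\bibitem{CE} Collet, P., Eckmann, J.-P., {\em Iterated Maps on the Interval as Dynamical Systems}, Birkh\"auser, (1980).
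\bibitem{CRL} Cortez, M. I., Rivera-Letelier, J., Invariant measures of minimal post-critical sets of logistic maps, {\em Israel J. Math.}, {\bf 176}, 157--193, (2010).
\bibitem{dFG} de Faria, E., Guarino, P., Real bounds and Lyapunov exponents, available at {\tt arXiv:1506.01087}.
\bibitem{FRW} Foreman, M., Rudolph, D., Weiss, B., The conjugacy problem in ergodic theory, {\em Ann. of Math.}, {\bf 173}, 1529--1586, (2011).
\bibitem{GPR} Gelfert, K., Przytycki, F., Rams, M., On the Lyapunov spectrum for rational maps, {\em Math. Ann.}, {\bf 348}, 965--1004, (2010).
\bibitem{GIKN} Gorodetski, A., Ilyashenko, Yu., Kleptsyn, V., Nalsky, M., Nonremovable zero Lyapunov exponents, {\em Funct. Anal. Appl.}, {\bf 39}, 21--30, (2005).
\bibitem{GS} Graczyk, J., \'Swi\c{a}tek, G., Generic hyperbolicity in the logistic family, {\em Ann. of Math.}, {\bf 146}, 1--52, (1997).
\bibitem{HK} Hofbauer, F., Keller, G., Quadratic maps without asymptotic measure, {\em Commun. Math. Phys.}, {\bf 127}, 319--337, (1990).
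\bibitem{IRL} Inoquio-Renteria, I., Rivera-Letelier, J., A characterization of hyperbolic potentials of rational maps, {\em Bull. Braz. Math. Soc.}, {\bf 43}, 99--127, (2012).
\bibitem{kechris} Kechris, A., {\em Classical Descriptive Set Theory}, Springer-Verlag, (1995).
\bibitem{LM} Ledrappier, F., Misiurewicz, M., Dimension of invariant measures for maps with exponent zero, {\em Ergod. Th. \& Dynam. Sys.}, {\bf 5}, 595--610, (1985).
\bibitem{lyubich} Lyubich, M., Dynamics of quadratic polynomials, I--II, {\em Acta Math.}, {\bf 178}, 185--297, (1997).
\bibitem{mane} Ma\~n\'e, R., The Hausdorff dimension of invariant probabilities of rational maps, {\em Lecture Notes in Math.}, {\bf 1331}, 86--117, (1988).
\bibitem{mcmbook} McMullen, C., {\em Complex Dynamics and Renormalization}, Princeton University Press, (1994).
\bibitem{mcmuniv} McMullen, C., The Mandelbrot set is universal, {\em The Mandelbrot Set, Theme and Variations}, 1--18, Cambridge University Press, (2000).
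\bibitem{dMvS} de Melo, W., van Strien, S., {\em One-dimensional Dynamics}, Springer-Verlag, (1993).
\bibitem{p93} Przytycki, F., Lyapunov characteristic exponents are nonnegative, {\em Proc. Amer. Math. Soc.}, {\bf 119}, 309--317, (1993).
\bibitem{PRL} Przytycki, F., Rivera-Letelier, J., Statistical properties of topological Collet--Eckmann maps, {\em Ann. Sci. \'Ec. Norm. Sup.}, {\bf 40}, 135--178, (2007).
\bibitem{PRS} Przytycki, F., Rivera-Letelier, J., Smirnov, S., Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps, {\em Invent. Math.}, {\bf 151}, 29--63, (2003).
\bibitem{PU} Przytycki, F., Urba\'nski, M., {\em Conformal Fractals: Ergodic Theory Methods}, Cambridge University Press, (2010).
\bibitem{shishikura} Shishikura, M., The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets, {\em Ann. of Math.}, {\bf 147}, 225--267, (1998).
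\bibitem{sigmund} Sigmund, K., Generic properties of invariant measures for Axiom A diffeomorphisms, {\em Invent. Math.}, {\bf 11}, 99--109, (1970).
\bibitem{talebi} Talebi, A., Non-statistical rational maps, available at {\tt arXiv:2003.02185}.
\end{thebibliography}

\end{document}
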